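\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Zg}{Zg}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\CB}{CB}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\lmod}{\text{-}\mathrm{mod}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[pure-injective modules over uncountable algebras]{pure-injective modules over uncountable Artin and Noether algebras}
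\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16D70, 16G10, 03C60, 18E35}

\keywords{pure-injective module, superdecomposable module, Ziegler spectrum, Krull-Gabriel dimension, functor category}

\begin{abstract}
We remove the countability hypothesis from two theorems of Ziegler for all Artin algebras, and in particular for finite-dimensional algebras over arbitrary fields. We show that such an algebra has a superdecomposable pure-injective module if and only if its lattice of pp formulas has undefined width, and that its Krull-Gabriel dimension equals the Cantor-Bendixson rank of its Ziegler spectrum. The first statement is proved for every countably generated algebra over a commutative noetherian ring, and the second for every countably generated algebra over a commutative artinian ring.
\end{abstract}

\maketitle

\section{Introduction}

A nonzero module is called superdecomposable if it has no indecomposable direct summand. In 1984 Ziegler \cite{Z} made the indecomposable pure-injective modules over a ring $R$ into a topological space $\Zg_R$, and he related the structure of all pure-injective modules to two invariants of the lattice of pp formulas. One is the width. The other is the m-dimension, which coincides with the Krull-Gabriel dimension $\KG(R)$ \cite[Section 13.2]{P2}. For a \emph{countable} ring $R$ he proved the following.
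\begin{itemize}
\item[(I)] There is a superdecomposable pure-injective $R$-module if and only if the width is undefined.
\item[(II)] The Cantor-Bendixson rank $\CB(\Zg_R)$ is equal to $\KG(R)$.
\end{itemize}
Half of each statement is true for every ring: a superdecomposable pure-injective module forces the width to be undefined, and (II) holds whenever $\KG(R)$ is defined. The other halves assert that certain modules exist. Ziegler builds them by running through a list of all pp formulas, so his proofs do not apply even to finite-dimensional algebras over $\mathbb{C}$. Whether countability can be dropped is an old problem; see \cite[Sections 5.3 and 7.3]{P2}, \cite[Section 2.3]{HP} and \cite{Gr}.

Positive answers are known for special rings. For example, (I) holds for von Neumann regular rings \cite{T}, and (II) holds if the lattice of pp formulas is distributive (see \cite{Gr}). For finite-dimensional algebras, the width was shown to be undefined by Puninski for non-domestic string algebras \cite{Pu1}, by Harland and Prest for tubular algebras \cite{HP}, and by Gregory and Prest for wild algebras \cite{GP}. Each of these papers obtains superdecomposable modules from (I), and therefore assumes for this conclusion that the field is countable. The same restriction appears in \cite{Pa, JPB} and in the recent paper \cite{Sa}. Over uncountable fields, superdecomposable pure-injective modules have been found by constructions adapted to the algebra, for instance for strictly wild algebras (see \cite{P2}) and for a string algebra in \cite{Pu2}.

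In this paper we solve both problems for all Artin algebras. The first solution needs only a noetherian base ring.

\begin{theorema}$($See Theorem \ref{thmA}$)$
Let $R$ be a countably generated algebra over a commutative noetherian ring. Then $R$ has a superdecomposable pure-injective module if and only if the lattice of pp formulas over $R$ has undefined width.
\end{theorema}

This includes Artin algebras, commutative noetherian rings, module-finite algebras over them, and algebras of countable dimension over any field.

The method shares its use of injective functors with the embedding theorem of Ebrahimi and Nasr-Isfahani \cite{EN}, whose proof follows Freyd \cite{F} and Gabriel \cite{Ga}. They replace the category of all group valued functors by its localization at a suitable torsion class. Injective objects of the localization remain injective functors, hence are right exact, and they carry information back to the original category. Our construction involves a different torsion class. We write $R=C\otimes_{C_0}R_0$ with $R_0$ countable, and call a functor on finitely presented $R$-modules torsion if it vanishes on the modules induced from $R_0$. The resulting localization is obtained from the functor category of $R_0$ by extension of scalars, and this makes its uniform objects accessible. Its injective objects are right exact functors, so they are given by $R$-modules. In this way the modules constructed by Ziegler over $R_0$ can be transported to $R$, and the pp formulas over $R$ never have to be listed.

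The same construction transports indecomposable pure-injective modules. Over an artinian base ring we show that the points of $\Zg_R$ obtained in this way form a subspace with a countable basis. This leads to the second solution.

\begin{theoremb}$($See Theorem \ref{thmB}$)$
Let $R$ be a countably generated algebra over a commutative artinian ring. Then $\CB(\Zg_R)=\KG(R)$. In particular, one side is defined if and only if the other is.
\end{theoremb}

We prove both theorems for every definable subcategory that is given by countably many axioms. We make no claim about arbitrary rings or arbitrary definable subcategories.

Section 2 collects the results of Ziegler that we use and constructs the countable ring $R_0$. In Section 3 we study uniform functors under extension of scalars and describe the localization. Section 4 contains the transport of pure-injective modules and the proofs of Theorems A and B. In Section 5 we apply them to wild, string and tubular algebras.

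\subsection{Notation}
Rings have an identity, and $\Mod R$ is the category of right $R$-modules. We write $R\lmod$ for a skeleton of the category of finitely presented left $R$-modules. For a small preadditive category $\cA$, the Grothendieck category of additive functors from $\cA$ to abelian groups is denoted by $(\cA,\Ab)$, and $E(G)$ is the injective envelope of a functor $G$. The letter $C$ always denotes a commutative noetherian ring. Finite sets are regarded as countable.

\section{pure-injective modules and countable forms}

In this section we fix the terminology and explain how to descend to a countable ring. General references are \cite{P1, P2}.

\subsection{The theorems of Ziegler}
A pp formula $\varphi$ is a finite homogeneous system of $R$-linear equations in which some variables are existentially quantified. Its solution set in a module $N$ is denoted by $\varphi(N)$. A pp-pair $\pi=\varphi/\psi$ consists of two pp formulas with $\psi(N)\subseteq\varphi(N)$ for all $N$, and we put $\pi(N)=\varphi(N)/\psi(N)$. The points of $\Zg_R$ are the isomorphism classes of indecomposable pure-injective modules, and the sets
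\[
(\pi)=\{N\in\Zg_R\mid \pi(N)\neq0\}
\]
form a basis of the topology.

A definable subcategory $\cD\subseteq\Mod R$ consists of the modules on which a given set of pp-pairs vanishes. We call these pairs axioms of $\cD$, and we say that $\cD$ is \emph{countably axiomatized} if the set can be chosen countable. The main example is $\Mod R$ itself. We put $\Zg(\cD)=\Zg_R\cap\cD$. For $\pi=\varphi/\psi$, let $L_{\cD}(\pi)$ be the modular lattice of pp formulas between $\psi$ and $\varphi$, where two formulas are identified if they agree on $\cD$. For the pair $(x=x)/(x=0)$ we write simply $L_{\cD}$.

We need only the conditions under which the two lattice invariants are undefined (see \cite[Sections 7.2 and 7.3]{P2}).

\begin{definition}\label{defwidth}
Let $L$ be a bounded modular lattice.
\begin{itemize}
\item[(i)] $L$ has \emph{undefined width} if there is a nonempty set $\mathcal{W}$ of intervals $[a,b]$ with $a<b$, such that every member of $\mathcal{W}$ contains elements $x,y$ with $[x\wedge y,x]\in\mathcal{W}$ and $[x\wedge y,y]\in\mathcal{W}$.
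\item[(ii)] $L$ has \emph{undefined m-dimension} if it contains a chain isomorphic to $\mathbb{Q}$.
\end{itemize}
\end{definition}

In (i) we may start with one interval and keep only the two intervals required at each step. Thus both properties are witnessed by a countable subset of $L$, and every sublattice containing that subset has the same property.

\begin{theorem}$($\cite[Sections 4, 7 and 8]{Z}, see also \cite[Chapter 10]{P1}$)$\label{ziegler}
Let $R$ be a ring, $\cD$ a nonzero definable subcategory of $\Mod R$ and $\pi$ a pp-pair.
\begin{itemize}
\item[(i)] If $\cD$ contains a superdecomposable pure-injective module, then $L_{\cD}$ has undefined width. The converse holds if $R$ is countable.
\item[(ii)] If the m-dimension of $L_{\cD}$ is defined, then it equals $\CB(\Zg(\cD))$.
\item[(iii)] If $R$ is countable and $L_{\cD}(\pi)$ has undefined m-dimension, then $(\pi)\cap\Zg(\cD)$ is uncountable.
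\item[(iv)] If $\pi$ does not vanish on $\cD$, then $(\pi)\cap\Zg(\cD)\neq\emptyset$.
\end{itemize}
\end{theorem}

\subsection{Countable forms}
A subring $C_0\subseteq C$ is elementary if every first-order statement with parameters in $C_0$ has the same truth value in both rings. By the L\"owenheim-Skolem theorem, every countable subset of $C$ lies in a countable elementary subring. A field $k$ is existentially closed in an extension $K$ if every finite system of polynomial equations and inequations over $k$ that is solvable in $K$ is solvable in $k$. The following facts are standard.

\begin{lemma}\label{elementary}
Let $C_0$ be an elementary subring of $C$.
\begin{itemize}
\item[(i)] $C_0$ is noetherian and $C$ is faithfully flat over $C_0$.
\item[(ii)] If $\fp$ is a prime ideal of $C_0$, then $\fp C$ is a prime ideal lying over $\fp$, and $\Frac(C_0/\fp)$ is existentially closed in $\Frac(C/\fp C)$.
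\end{itemize}
\end{lemma}
\begin{proof}
Membership in an ideal with finitely many given generators is a first-order condition. Hence $\mathfrak{a}C\cap C_0=\mathfrak{a}$ for every finitely generated ideal $\mathfrak{a}$ of $C_0$. These ideals therefore satisfy the ascending chain condition, and $C_0$ is noetherian.

Let $a_1,\ldots,a_r\in C_0$. The solutions of $\sum a_ix_i=0$ in $C^r$ are generated by finitely many vectors, say by $s$ of them. The assertion that $s$ given vectors generate the solutions is first-order, so the generators can be chosen in $C_0^r$. By the equational criterion $C$ is flat. It is faithfully flat because proper ideals extend to proper ideals.

For (ii), fix finitely many generators of $\fp$. It is a first-order statement that they generate a prime ideal. After clearing denominators, the solvability of a given system in the fraction field of the quotient is also a first-order statement.
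\end{proof}

Let $B\rightarrow B'$ be a flat homomorphism of commutative rings, and let $\varphi$ be a pp formula over a $B$-algebra $S$. For an $S$-module $N$, the group $\varphi(N)$ is a projection of the kernel of a $B$-linear map between finite powers of $N$. Hence, on either side,
\begin{equation}\label{ppflat}
\varphi(B'\otimes_BN)=B'\otimes_B\varphi(N).
\end{equation}

\begin{definition}
A \emph{countable form} of a $C$-algebra $R$ consists of a countable elementary subring $C_0\subseteq C$ and a countable $C_0$-algebra $R_0$, together with an identification $R=C\otimes_{C_0}R_0$ of $C$-algebras.
\end{definition}

By faithful flatness $R_0$ is a subring of $R$.

\begin{proposition}\label{forms}
Let $R$ be a countably generated $C$-algebra, $\cD$ a definable subcategory with a given countable set of axioms, and $\pi$ a pp-pair. Assume that $L_{\cD}(\pi)$ has undefined width (resp., undefined m-dimension). Then $R$ has a countable form $(C_0,R_0)$ such that
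\begin{itemize}
\item[(i)] $\pi$ and the axioms of $\cD$ are pp-pairs over $R_0$;
\item[(ii)] $L_{\cD_0}(\pi)$ has undefined width (resp., undefined m-dimension), where $\cD_0\subseteq\Mod R_0$ is defined by the same axioms.
\end{itemize}
\end{proposition}
\begin{proof}
Write $R=C\langle T\rangle/I$ with $T$ countable. The free algebra is an ascending union of countably many finitely generated $C$-modules. Since $C$ is noetherian, $I$ is countably generated. Choose countably many formulas whose classes witness the assumption on $L_{\cD}(\pi)$. Lift to $C\langle T\rangle$ the elements of $R$ that occur in these formulas, in $\pi$ and in the axioms. Let $C_0$ be a countable elementary subring containing the coefficients of these lifts and of countably many generators of $I$. Let $R_0$ be the quotient of $C_0\langle T\rangle$ by the ideal with the same generators. Then $R=C\otimes_{C_0}R_0$, and all the chosen formulas are defined over $R_0$.

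By \eqref{ppflat} and faithful flatness, an implication between formulas over $R_0$ that holds in all $R$-modules holds in all $R_0$-modules. This gives (i). A module in $\cD$ restricts to a module in $\cD_0$, so there is a lattice homomorphism $L_{\cD_0}(\pi)\rightarrow L_{\cD}(\pi)$. If $N\in\cD_0$ distinguishes two formulas, then by \eqref{ppflat} the module $C\otimes_{C_0}N$ lies in $\cD$ and distinguishes them as well. Thus the homomorphism is injective. Its image contains the witnesses, and (ii) follows.
\end{proof}

\section{group valued functors and extension of scalars}

In this section we first show how uniform functors behave under field extensions. We then construct the localization that turns functors into pure-injective modules.

\subsection{Uniform functors}
For $G\in(\cA,\Ab)$ and $x\in G(X)$, we write $fx$ for $G(f)(x)$. The subfunctor generated by $x$ is given by
\[
\langle x\rangle(Y)=\{fx\mid f\in\cA(X,Y)\}.
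\]
A nonzero functor is \emph{uniform} if any two nonzero subfunctors have nonzero intersection. Thus $E(G)$ is indecomposable if and only if $G$ is uniform, and $E(G)$ has no indecomposable summand if and only if $G$ has no uniform subfunctor.

If $\cA$ is linear over a commutative ring $B$, then the values of every functor in $(\cA,\Ab)$ are $B$-modules. For a commutative $B$-algebra $B'$, the category $B'\otimes_B\cA$ has the objects of $\cA$ and the morphism groups $B'\otimes_B\cA(X,Y)$. A functor $G$ on $\cA$ gives a functor $B'\otimes_BG$ on $B'\otimes_B\cA$.

\begin{lemma}\label{short}
Let $W$ be a nonzero subfunctor of a direct sum of copies of $G$. Among the nonzero elements of all the groups $W(X)$, let $w$ have the least number of nonzero components, and let $w_i$ be one of these components. Then for every morphism $f$ we have $fw=0$ if and only if $fw_i=0$. In particular, $\langle w\rangle\cong\langle w_i\rangle\subseteq G$.
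\end{lemma}
\begin{proof}
If $fw_i=0$, then $fw$ has fewer nonzero components than $w$, so $fw=0$. The converse is clear.
\end{proof}

In the next two propositions $K/k$ is a field extension, $\cB$ is a small $k$-linear category and $\otimes=\otimes_k$. Subfunctors of $K\otimes G$ over $K\otimes\cB$ are called $K$-subfunctors, and subfunctors of its restriction to $\cB$ are called $k$-subfunctors. The first two steps of the following proof adapt classical arguments on Goldie dimension for polynomial rings \cite{Sh} and for finite normalizing extensions \cite{BR}.

\begin{proposition}\label{nouniform}
If $G\in(\cB,\Ab)$ has no uniform subfunctor, then $K\otimes G$ has no uniform subfunctor in $(K\otimes\cB,\Ab)$.
\end{proposition}
\begin{proof}
Suppose that $U$ is such a uniform subfunctor.

\emph{Step 1: $K=k(t)$ with $t$ transcendental.} Clearing denominators shows that $U$ meets $G[t]=\bigoplus_jt^jG$. Apply Lemma \ref{short} to $U\cap G[t]$. We obtain a nonzero polynomial $u$ in $U$, of degree $d$ and with leading coefficient $g$, such that $fu=0$ if and only if $fg=0$ for all morphisms $f$ of $\cB$. Since $\langle g\rangle$ is not uniform, there are morphisms $f_1,f_2$ such that the elements $g_i=f_ig$ are nonzero and $\langle g_1\rangle\cap\langle g_2\rangle=0$. Put $u_i=f_iu$ and $V_i=k[t]\langle u_i\rangle\subseteq U$.

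Consider a nonzero element $\sum_jt^jh_ju_i$ of $V_i$, where the $h_j$ are morphisms of $\cB$. Let $j$ be maximal with $h_ju_i\neq0$. Then $h_jg_i\neq0$, so the element has degree $j+d$ and leading coefficient $h_jg_i$. This coefficient lies in $\langle g_i\rangle$. Therefore $V_1\cap V_2=0$. Clearing denominators again gives $KV_1\cap KV_2=0$, a contradiction.

\emph{Step 2: $K/k$ is finite.} Let $c_1,\ldots,c_r$ be a basis of $K$ over $k$. For a $k$-subfunctor $Z\subseteq U$, the largest $K$-subfunctor contained in $Z$ is $Z^{\circ}=\bigcap_ic_i^{-1}Z$. This operation commutes with directed unions, so there is a maximal $Z$ with $Z^{\circ}=0$. Clearly $Z\neq U$. If $Z_1$ and $Z_2$ properly contain $Z$, then
\[
(Z_1\cap Z_2)^{\circ}=Z_1^{\circ}\cap Z_2^{\circ}\neq0,
\]
and so $Z_1\cap Z_2\neq Z$. Hence $U/Z$ is uniform in $(\cB,\Ab)$. The map $u\mapsto(c_iu+Z)_i$ embeds $U$ in $(U/Z)^r$. By Lemma \ref{short}, $U$ contains a $k$-subfunctor $W$ that is uniform in $(\cB,\Ab)$. But $W\subseteq K\otimes G\cong G^r$, and a second application of the lemma gives a uniform subfunctor of $G$. This is a contradiction.

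\emph{Step 3: the general case.} By induction, Steps 1 and 2 prove the proposition for finitely generated extensions. A nonzero element of $U$ lies in $L\otimes G$ for some finitely generated intermediate field $L$. Hence $U\cap(L\otimes G)$ contains nonzero $L$-subfunctors $V_1,V_2$ with $V_1\cap V_2=0$. Then $K\otimes_LV_1$ and $K\otimes_LV_2$ are nonzero $K$-subfunctors of $U$ with zero intersection, which is again a contradiction.
\end{proof}

A uniform functor can split after a field extension, so the next result needs a hypothesis on the fields.

\begin{proposition}\label{uniform}
Let $k$ be existentially closed in $K$. If $G\in(\cB,\Ab)$ is uniform, then $K\otimes G$ is uniform in $(K\otimes\cB,\Ab)$.
\end{proposition}
\begin{proof}
It is enough to treat $E=E(G)$. The ring $S=\End(E)$ is local, and its radical $J$ consists of the endomorphisms with nonzero kernel. Put $\Delta=S/J$, and write $\bar a$ for the image in $K\otimes\Delta$ of $a\in K\otimes S$.

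We claim that $K\otimes\Delta$ is a right Ore domain. In terms of a $k$-basis of $\Delta$, a relation $yz=0$ with $y,z\neq0$ is a solution in $K$ of a finite system of equations and inequations over $k$. A solution in $k$ would give zero divisors in $\Delta$, so $K\otimes\Delta$ is a domain. It is the directed union of the rings $L\otimes\Delta$ with $L/k$ finitely generated. Each of them is a finite module over a central localization of a polynomial ring $\Delta[t_1,\ldots,t_e]$. Hence each is a noetherian domain, and so an Ore domain. The claim follows.

Let $V$ be a nonzero $K$-subfunctor of $K\otimes E$. By Lemma \ref{short}, it contains an element $\sum_{i=1}^rc_i\otimes x_i$ in which the $c_i$ are linearly independent over $k$, and the $x_i$ are nonzero and are killed by the same morphisms of $\cB$. The isomorphism $\langle x_1\rangle\rightarrow\langle x_i\rangle$ sending $x_1$ to $x_i$ extends to some $s_i\in S\setminus J$. For $a=\sum c_i\otimes s_i$ and $A=\langle x_1\rangle$ we have
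\[
\bar a\neq0,\qquad A\neq0,\qquad a(K\otimes A)\subseteq V.
\]
Let $V'$ be another nonzero $K$-subfunctor, and choose $a'$ and $A'$ in the same way. By the claim there are $b,b'\in K\otimes S$ with $\bar a\bar b=\bar a'\bar b'\neq0$. Write
\[
b=\sum\lambda_i\otimes b_i,\qquad b'=\sum\lambda'_i\otimes b'_i,\qquad ab-a'b'=\sum\mu_i\otimes z_i
\]
as finite sums with $z_i\in J$. The subfunctors $b_i^{-1}(A)$, $(b'_i)^{-1}(A')$ and $\ker z_i$ are essential in $E$. Choose a nonzero element $x$ in their intersection. Then the element
\[
ab(1\otimes x)=a'b'(1\otimes x)
\]
lies in $V\cap V'$. To see that it is nonzero, write $ab=\sum\nu_i\otimes y_i$ with the $\nu_i$ linearly independent over $k$. Some $y_i$ is not in $J$, and for this index $y_i(x)\neq0$.
\end{proof}

\subsection{Flat base change}
For $F,G\in(\cA,\Ab)$ we write $F\perp G$ if $\Hom(F,E(G))=0$. Equivalently, $\Hom(F_1,G)=0$ for every subfunctor $F_1\subseteq F$. By the first description, the relation is preserved when $F$ is replaced by a quotient of a direct sum of copies of $F$. By the second, it is preserved when $G$ is replaced by a subfunctor of a direct sum of copies of $G$.

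\begin{lemma}\label{basechange}
Consider a commutative square of commutative rings
\[
\begin{array}{ccc}
B&\longrightarrow&B'\\
\downarrow&&\downarrow\\
L&\longrightarrow&L'
\end{array}
\]
in which $B'$ is flat over $B$, and $L$ and $L'$ are fields. Let $\cA$ be a small $B$-linear category, $F\in(\cA,\Ab)$, and $G$ a $B$-linear functor from $\cA$ to $L$-vector spaces. Then $F\perp G$ in $(\cA,\Ab)$ if and only if $(B'\otimes_BF)\perp(L'\otimes_LG)$ in $(B'\otimes_B\cA,\Ab)$.
\end{lemma}
\begin{proof}
After restriction to $\cA$, the functor $B'\otimes_BF$ is a quotient of a direct sum of copies of $F$, and $L'\otimes_LG$ is a direct sum of copies of $G$. So if $F\perp G$, then no subfunctor of $B'\otimes_BF$ has a nonzero morphism to $L'\otimes_LG$.

Conversely, let $F_1\subseteq F$ and let $h:F_1\rightarrow G$ be nonzero. By flatness $B'\otimes_BF_1$ is a subfunctor of $B'\otimes_BF$. The rule $b\otimes x\mapsto b(1\otimes h(x))$ defines a nonzero morphism from it to $L'\otimes_LG$.
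\end{proof}

\begin{lemma}\label{residue}
Let $B$ be a commutative noetherian ring, $\cA$ a small $B$-linear category and $E\in(\cA,\Ab)$ a nonzero injective functor. Then there are a prime ideal $\fp$ of $B$ and a nonzero subfunctor $G\subseteq E$ on which the action of $B$ extends to an action of $\Frac(B/\fp)$.
\end{lemma}
\begin{proof}
Let $\fp$ be maximal among the annihilators in $B$ of nonzero elements of the modules $E(X)$. Then $\fp$ is prime. The elements killed by $\fp$ form a nonzero subfunctor $H$, and by maximality its values are torsion-free over $B/\fp$. Thus $H\rightarrow H_{\fp}$ is an essential monomorphism. The inclusion $H\subseteq E$ extends to a monomorphism $H_{\fp}\rightarrow E$, and we let $G$ be its image.
\end{proof}

\subsection{Localization at the induced modules}
An injective functor on $R\lmod$ is right exact, and so it is a tensor functor. The precise statement goes back to Gruson and Jensen \cite{GJ}.

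For a pp-pair $\pi=\varphi/\psi$, define $F_{\pi}\in(R\lmod,\Ab)$ by $F_{\pi}(X)=D\psi(X)/D\varphi(X)$. Here $D$ is the elementary duality between pp formulas for right and for left modules \cite[Section 1.3]{P2}. It is given by a fixed rule on the coefficient matrices, so it commutes with ring homomorphisms.

\begin{theorem}$($\cite{GJ}, \cite[Sections 10.3 and 12.1]{P2}$)$\label{GJ}
The functor $N\mapsto N\otimes_R-$ is an equivalence from the pure-injective right $R$-modules to the injective objects of $(R\lmod,\Ab)$. Moreover, $\pi(N)\cong\Hom(F_{\pi},N\otimes_R-)$ for every pp-pair $\pi$.
\end{theorem}

Now let $(C_0,R_0)$ be a countable form of $R$, and put
\[
\cA_0=R_0\lmod,\qquad \cA=C\otimes_{C_0}\cA_0.
\]
Since $C$ is flat over $C_0$ and the objects of $\cA_0$ are finitely presented, the functor $j:\cA\rightarrow R\lmod$ given by $jX=C\otimes_{C_0}X$ is fully faithful. We denote restriction along $j$ by $j^*$.

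\begin{proposition}\label{localization}
For every $H\in(\cA,\Ab)$ there is a pure-injective $R$-module $N(H)$ with the following properties.
\begin{itemize}
\item[(i)] $\End_R(N(H))\cong\End(E(H))$.
\item[(ii)] $N(H)\cong N(H')$ if and only if $E(H)\cong E(H')$.
\item[(iii)] A pp-pair $\pi$ over $R$ vanishes on $N(H)$ if and only if $j^*F_{\pi}\perp H$.
\end{itemize}
\end{proposition}
\begin{proof}
The functor $j^*$ has a right adjoint $j_*$, given by
\[
(j_*H)(Y)=\Hom\bigl(j^*\Hom_R(Y,-),H\bigr).
\]
As $j$ is fully faithful, the Yoneda lemma shows that the counit $j^*j_*\rightarrow\mathrm{id}$ is invertible. Hence $j_*$ is fully faithful. It preserves injective objects because $j^*$ is exact. By Theorem \ref{GJ} there is a pure-injective module $N(H)$ with $N(H)\otimes_R-\cong j_*E(H)$. Statements (i) and (ii) follow from full faithfulness, and (iii) follows from
\[
\pi(N(H))\cong\Hom(F_{\pi},j_*E(H))\cong\Hom(j^*F_{\pi},E(H)).\qedhere
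\]
\end{proof}

\begin{remark}
The essential image of $j_*$ is the localization of $(R\lmod,\Ab)$ at the functors that vanish on all induced modules. It takes the place of the category of absolutely pure functors in \cite{EN}.
\end{remark}

\section{width and Cantor-Bendixson rank}

In this section we transport pure-injective modules from a countable form to the algebra itself, and then prove the two main theorems.

Let $(C_0,R_0)$ be a countable form of $R$, and let $M$ be a nonzero pure-injective $R_0$-module. Apply Lemma \ref{residue} to the injective functor $M\otimes_{R_0}-$ on $\cA_0$. For each $M$ we fix one resulting prime ideal $\fp$ of $C_0$ and one subfunctor $G=G_M$. Put
\[
k=\Frac(C_0/\fp),\qquad K=\Frac(C/\fp C).
\]
By Lemma \ref{elementary}, $k$ is existentially closed in $K$. The ring $C$ acts on $K\otimes_kG$ through $K$, so $K\otimes_kG$ is a functor on $\cA$. We define
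\[
M^{\sharp}=N(K\otimes_kG).
\]
This is a nonzero pure-injective $R$-module.

\begin{theorem}\label{transport}
The module $M^{\sharp}$ has the following properties.
\begin{itemize}
\item[(i)] Let $\pi$ be a pp-pair over $R_0$. If $\pi(M)=0$, then $\pi(M^{\sharp})=0$. The converse holds if $M$ is indecomposable.
\item[(ii)] If $M$ is superdecomposable, then so is $M^{\sharp}$.
\item[(iii)] If $M$ is indecomposable, then so is $M^{\sharp}$. The resulting map $\Zg_{R_0}\rightarrow\Zg_R$ is injective.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $F^0_{\pi}$ be the functor on $\cA_0$ defined by $\pi$. By \eqref{ppflat} we have $j^*F_{\pi}\cong C\otimes_{C_0}F^0_{\pi}$. Proposition \ref{localization}(iii) and Lemma \ref{basechange} show that $\pi(M^{\sharp})=0$ if and only if $\Hom(F^0_{\pi},E(G))=0$. The functor $E(G)$ is a direct summand of $M\otimes_{R_0}-$, and it is the whole functor when $M$ is indecomposable. Now apply Theorem \ref{GJ} over $R_0$.

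For the other two statements put $\cB=k\otimes_{C_0}\cA_0$. By clearing denominators, every $\cA_0$-subfunctor of $G$ is essential in its $k$-span. It follows that $G$ is uniform over $\cA_0$ if and only if it is uniform over $\cB$, and that it has a uniform subfunctor over $\cA_0$ if and only if it has one over $\cB$. For the same reason, these two properties of $K\otimes_kG$ do not depend on whether we work over $\cA$ or over $K\otimes_k\cB$.

(ii) The functor $M\otimes_{R_0}-$ has no uniform subfunctor, so neither has $G$. By Proposition \ref{nouniform}, the same holds for $K\otimes_kG$. Therefore the endomorphism ring of its injective envelope in $(\cA,\Ab)$ has no primitive idempotent. By Proposition \ref{localization}(i), $M^{\sharp}$ is superdecomposable.

(iii) Here $G$ is uniform, so $K\otimes_kG$ is uniform by Proposition \ref{uniform}. Hence $M^{\sharp}$ is indecomposable. Suppose that $M^{\sharp}\cong(M')^{\sharp}$ with $M'$ indecomposable, and denote the data attached to $M'$ by $G',k',K'$. By Proposition \ref{localization}(ii), some nonzero functor $W$ embeds in both $K\otimes_kG$ and $K'\otimes_{k'}G'$. Over $\cA_0$ these are direct sums of copies of $G$ and of $G'$, respectively. By Lemma \ref{short}, a nonzero $\cA_0$-subfunctor $W_1\subseteq W$ embeds in $G$, and a nonzero subfunctor $W_2\subseteq W_1$ embeds in $G'$. Therefore
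\[
M\otimes_{R_0}-\;\cong\;E(W_2)\;\cong\;M'\otimes_{R_0}-,
\]
and $M\cong M'$.
\end{proof}

We can now prove the first main theorem. Theorem A is the case $\cD=\Mod R$.

\begin{theorem}\label{thmA}
Let $R$ be a countably generated algebra over a commutative noetherian ring, and let $\cD$ be a nonzero countably axiomatized definable subcategory of $\Mod R$. Then $\cD$ contains a superdecomposable pure-injective module if and only if $L_{\cD}$ has undefined width.
\end{theorem}
\begin{proof}
Necessity is part of Theorem \ref{ziegler}(i). Assume that the width is undefined, and choose $R_0$ and $\cD_0$ by Proposition \ref{forms}. Since $R_0$ is countable, Theorem \ref{ziegler}(i) gives a superdecomposable pure-injective module $M\in\cD_0$. By Theorem \ref{transport}, the pure-injective module $M^{\sharp}$ is superdecomposable and all axioms of $\cD$ vanish on it.
\end{proof}

Theorem \ref{transport}(i) controls only the pp-pairs over $R_0$. For the second main theorem we must also consider the remaining pp-pairs over $R$, of which there may be uncountably many. The next proposition shows that they cut out only countably many subsets of the transported points.

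We call $C$ a \emph{coefficient ring} if it is a field of characteristic zero, or if $C=V/p^mV$, where $m\geq1$ and $V$ is a discrete valuation ring of characteristic zero whose maximal ideal is generated by the prime number $p$.

\begin{proposition}\label{basis}
Let $C$ be a coefficient ring and $(C_0,R_0)$ a countable form of a $C$-algebra $R$. Then the subspace $\{M^{\sharp}\mid M\in\Zg_{R_0}\}$ of $\Zg_R$ has a countable basis.
\end{proposition}
\begin{proof}
The ring $C$ has only one prime ideal. By Lemma \ref{elementary}(ii), the fields $k$ and $K$ do not depend on $M$, and $K$ is the residue field of $C$. Let $\Omega$ be an algebraic closure of $K$.

We first enlarge $C$ to a ring with many automorphisms. If $C$ is a field of characteristic zero, put $C'=\Omega$ and $m=1$. Otherwise let $C'=W_m(\Omega)$ be the ring of Witt vectors of length $m$. By \cite[Theorem 29.2]{M}, the inclusion $K\subseteq\Omega$ lifts to a local homomorphism $V\rightarrow W(\Omega)$. This is flat because $W(\Omega)$ has no $p$-torsion. In both cases we obtain a flat homomorphism $C\rightarrow C'$ that induces $K\subseteq\Omega$ on residue fields.

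As a set, $C'$ is $\Omega^m$, and $\Aut(\Omega)$ acts coordinatewise by ring automorphisms. Let $k_1\subseteq\Omega$ be a countable subfield containing $k$ and the coordinates of the images of all elements of $C_0$. Then $\Gamma=\Aut(\Omega/k_1)$ acts on $C'$ by $C_0$-algebra automorphisms, compatibly with $C'\rightarrow\Omega$. Hence it acts on
\[
R'=C'\otimes_{C_0}R_0\qquad\text{and}\qquad\cA'=C'\otimes_{C_0}\cA_0.
\]
Two finite tuples in $\Omega$ that satisfy the same polynomial equations over $k_1$ are conjugate under $\Gamma$. A polynomial ring in finitely many variables over $k_1$ has countably many ideals. So $\Gamma$ has countably many orbits on the finite tuples in $C'$. A pp-pair over $R'$ is specified by a finite tuple in $C'$ and finitely many data from the countable ring $R_0$. Thus $\Gamma$ has countably many orbits on the pp-pairs over $R'$.

For a pp-pair $\rho$ over $R'$, let $P_{\rho}$ be the functor $X\mapsto F_{\rho}(C'\otimes_{C_0}X)$ on $\cA'$, and put
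\[
Z(\rho)=\{M\in\Zg_{R_0}\mid P_{\rho}\perp(\Omega\otimes_kG_M)\}.
\]
Let $\sigma\in\Gamma$. The maps $\sigma\otimes1$ induce additive bijections
\[
P_{\rho}(X)\rightarrow P_{\sigma\rho}(X),\qquad \Omega\otimes_kG_M(X)\rightarrow\Omega\otimes_kG_M(X).
\]
They carry the action of a morphism $c\otimes f$ of $\cA'$ to the action of $\sigma(c)\otimes f$. So they carry subfunctors to subfunctors and natural transformations to natural transformations. Therefore $Z(\sigma\rho)=Z(\rho)$, and there are only countably many sets $Z(\rho)$.

Finally, let $\pi$ be any pp-pair over $R$, and let $\rho$ be its image over $R'$. By \eqref{ppflat} we have $P_{\rho}\cong C'\otimes_Cj^*F_{\pi}$. Apply Proposition \ref{localization}(iii), and then Lemma \ref{basechange} for $C\rightarrow C'$ and $K\subseteq\Omega$. We get
\[
\pi(M^{\sharp})=0\iff j^*F_{\pi}\perp(K\otimes_kG_M)\iff M\in Z(\rho).
\]
Hence the basic open sets $(\pi)$ have only countably many different intersections with the subspace.
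\end{proof}

Theorem B is statement (ii) of the following theorem for $\cD=\Mod R$. A pp-pair $\pi$ is called $\cD$-minimal if $L_{\cD}(\pi)$ has exactly two elements.

\begin{theorem}\label{thmB}
Let $R$ be a countably generated algebra over a commutative artinian ring $C$, and let $\cD$ be a nonzero countably axiomatized definable subcategory of $\Mod R$.
\begin{itemize}
\item[(i)] If $L_{\cD}(\pi)$ has undefined m-dimension, then $(\pi)\cap\Zg(\cD)$ contains an uncountable subspace without isolated points.
\item[(ii)] $\CB(\Zg(\cD))$ equals the m-dimension of $L_{\cD}$, and one is defined if and only if the other is.
\item[(iii)] Every isolated point of $\Zg(\cD)$ is isolated by a $\cD$-minimal pair.
\end{itemize}
\end{theorem}
\begin{proof}
(i) The ring $C$ is a finite product of local rings. Accordingly $R$, $\cD$ and $L_{\cD}(\pi)$ are finite products, and $\Zg(\cD)$ is a disjoint union. One of the factors of $L_{\cD}(\pi)$ has undefined m-dimension, so we may assume that $C$ is local. By the Cohen structure theorems \cite[Sections 28 and 29]{M}, $C$ is a module-finite algebra over a coefficient ring. The algebra $R$ is still countably generated over that ring. Thus we may assume that $C$ is a coefficient ring.

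Choose $R_0$ and $\cD_0$ by Proposition \ref{forms}. By Theorem \ref{ziegler}(iii), the set $(\pi)\cap\Zg(\cD_0)$ is uncountable. By Theorem \ref{transport}, its image $Y$ under $M\mapsto M^{\sharp}$ is an uncountable subset of $(\pi)\cap\Zg(\cD)$. By Proposition \ref{basis}, $Y$ has a countable basis. Remove from $Y$ the union of those members of this basis that are countable. Only countably many points are removed, and every neighbourhood of a remaining point contains uncountably many remaining points. These points form the required subspace.

(ii) If the m-dimension is defined, we apply Theorem \ref{ziegler}(ii). Otherwise, by (i), $\Zg(\cD)$ has a nonempty subspace without isolated points. By transfinite induction this subspace lies in every Cantor-Bendixson derivative, so the rank is undefined.

(iii) Suppose that $(\pi)\cap\Zg(\cD)=\{N\}$. By (i), the nontrivial lattice $L_{\cD}(\pi)$ contains no dense chain. Hence it has an interval with two elements. This interval gives a $\cD$-minimal pair $\pi'$ with $(\pi')\subseteq(\pi)$. By Theorem \ref{ziegler}(iv), $(\pi')\cap\Zg(\cD)=\{N\}$.
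\end{proof}

Theorem \ref{transport} holds over every commutative noetherian base ring. The orbit count in Proposition \ref{basis}, however, has no evident analogue over a ring such as the $p$-adic integers. This leaves the following question.

\begin{question}
Is $\CB(\Zg_R)=\KG(R)$ for every module-finite algebra $R$ over a commutative noetherian ring?
\end{question}

\section{applications}

We begin with two general consequences, and then return to the algebras mentioned in the introduction.

\begin{proposition}
Let $R$ be a countably generated $C$-algebra.
\begin{itemize}
\item[(i)] $R$ has a superdecomposable pure-injective right module if and only if it has a superdecomposable pure-injective left module.
\item[(ii)] If $C$ is artinian and $\CB(\Zg_R)$ is defined, then $R$ has no superdecomposable pure-injective module.
\end{itemize}
\end{proposition}
\begin{proof}
The duality $D$ is an anti-isomorphism between the lattices of pp formulas on the two sides. For modular lattices, having undefined width is a self-dual property. So (i) follows from Theorem \ref{thmA}. In (ii), the m-dimension is defined by Theorem \ref{thmB}. Hence the width is defined \cite[Section 7.3]{P2}, and Theorem \ref{ziegler}(i) applies.
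\end{proof}

The existence statements in the next theorem were obtained for countable fields in \cite{GP}, \cite{Pu1} and \cite{HP}, respectively.

\begin{theorem}
Let $R$ be a finite-dimensional algebra over an algebraically closed field $K$ of any cardinality.
\begin{itemize}
\item[(i)] If $R$ is wild, then it has a superdecomposable pure-injective module.
\item[(ii)] If $R$ is a string algebra, then it has a superdecomposable pure-injective module if and only if it is not domestic.
\item[(iii)] If $R$ is tubular and $r$ is a positive irrational number, then $R$ has a superdecomposable pure-injective module of slope $r$.
\end{itemize}
\end{theorem}
\begin{proof}
The width is undefined for wild algebras by \cite[Corollary 2.4]{GP}, and for non-domestic string algebras by \cite{Pu1}. Domestic string algebras have no superdecomposable pure-injective modules by \cite{PP}. Thus (i) and (ii) follow from Theorem \ref{thmA}.

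For (iii), recall that $N$ has slope $r$ if $\Hom_R(X,N)=0$ and $\Hom_R(N,Y)=0$ for all finite-dimensional indecomposable modules $X$ of slope greater than $r$ and $Y$ of slope less than $r$. Here the preinjective modules are counted among the $X$, and the preprojective modules among the $Y$. Each of these conditions is the vanishing of a pp-pair; for the second, note that it is equivalent to $N\otimes_R\Hom_K(Y,K)=0$. By \cite{HP}, the resulting definable subcategory $\cD_r$ has undefined width. It remains to show that $\cD_r$ is countably axiomatized.

For every positive rational number $q$, choose one tube $\mathcal{T}_q$ of slope $q$. Together these tubes contain countably many indecomposable modules. Given $X$ as above, choose $q$ strictly between $r$ and the slope of $X$. By the separation property of tubular families \cite[Section 5.2]{R}, the projective cover of $X$ factors through a direct sum of modules from $\mathcal{T}_q$. So $X$ is a quotient of such a sum. Dually, every $Y$ as above embeds in a direct sum of modules from some $\mathcal{T}_q$ with $q<r$. Hence it suffices to impose the conditions for $X$ and $Y$ in the chosen tubes, and Theorem \ref{thmA} applies to $\cD_r$.
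\end{proof}

\end{document}
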